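\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\St}{\mathrm{St}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The sharp threshold for the fractal Steiner tree]{The sharp threshold for the Steiner tree connecting a fractal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
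\begin{abstract}
We find all the ratios $\lambda\in(0,\frac12)$ for which the planar self-similar binary tree with angles of 120 degrees is the shortest connection of its endpoints. There is an explicit algebraic number $\lambda_*=0.1332\ldots$ such that the tree is the essentially unique solution to the Steiner problem if $\lambda<\lambda_*$, is one of uncountably many solutions if $\lambda=\lambda_*$, and is not a solution if $\lambda>\lambda_*$. The threshold is the same for the rooted and for the universal tree, whose minimality was known for $\lambda<1/25$ and $\lambda<1/29$ respectively. Minimality persists when the ratio varies from one generation to the next without exceeding $\lambda_*$.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact set $C\subset\RR^2$, the Steiner problem asks for a set $S$ of least length $\H^1(S)$ among those for which $S\cup C$ is connected. For finite $C$ the problem is classical \cite{GilPol68} and NP-hard \cite{GarGraJoh77}. For general $C$ the existence and the structure of solutions were established in \cite{PaoSte12}. Away from $C$ a solution of finite length consists of segments meeting in threes at angles of 120 degrees. This local condition is far from sufficient, and explicit solutions with many branching points are rare. Examples are the ladders of \cite{ChuGra78} and the infinite trees of \cite{ChePaoTep24}.

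The basic example with an uncountable datum is the binary tree in which a unit trunk forks, at equal angles, into two edges of length $\lambda_1$, each of these forks into two edges of length $\lambda_1\lambda_2$, and so forth. Paolini, Stepanov and Teplitskaya \cite{PaoSteTep15} proved that it is the unique shortest connection of its root and its leaves when the $\lambda_k$ are very small and have a small sum. Cherkashin and Teplitskaya \cite{CheTep23} obtained minimality in the self-similar case $\lambda_k=\lambda<1/300$. Paolini and Stepanov \cite[Theorems~3.6 and~3.7]{PaoSte23} then proved minimality and uniqueness for $\lambda<1/25$, and the same for $\lambda<1/29$ in the case of the \emph{universal} tree, which is made of three copies with a common root. To our knowledge these are the best results so far. The tree is embedded and has finite length for every $\lambda<1/2$, so most of the range remained undecided. In this paper we settle the whole range.

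We now fix the objects. Identify $\RR^2$ with $\CC$ and put $\omega=e^{i\pi/3}$, $O=0$, $T=1$. Let $\Lambda=(\lambda_k)_{k\ge1}$ be a sequence of positive numbers with $\sup_k\lambda_k<1/2$, and let $\ell_0=1$, $\ell_n=\lambda_1\cdots\lambda_n$. For each choice of signs $s_k=\pm1$, the partial sums of the series
\[
  \sum_{n\ge0}\ell_n\,\omega^{s_1+\dots+s_n}
\]
are the vertices of a polygonal path which begins with $[O,T]$. The set $A$ of the sums of these series is the set of \emph{leaves}, and the \emph{rooted tree} $\Sigma$ is the union of $A$ and of all the paths. With $\phi(z)=\omega^2z$, the universal tree and its leaves are
\[
 \Sigma_u=\Sigma\cup\phi(\Sigma)\cup\phi^2(\Sigma),\qquad A_u=A\cup\phi(A)\cup\phi^2(A).
\]
If $\lambda_k=\lambda$ for all $k$, then $A$ is the self-similar set generated by the maps $f_\pm(z)=1+\lambda\omega^{\pm1}z$, and $\Sigma=[O,T]\cup f_+(\Sigma)\cup f_-(\Sigma)$.

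Let $\lambda_*=0.1332\ldots\approx 1/7.5$ be the only root in $(0,\frac12)$ of
\begin{equation}\label{eq:Q}
  Q(t)=2\,(1-t^2-4t^3+t^4+2t^5)-\sqrt3\,(1+t-4t^3).
\end{equation}
Our main result, Theorem~\ref{th:sharp}, says that in the self-similar case
\begin{quote}
\emph{$\Sigma$ is a shortest connection of $\{O\}\cup A$ if and only if $\lambda\le\lambda_*$, and it is the essentially unique one if and only if $\lambda<\lambda_*$.}
\end{quote}
The same is true when the root is free to move on the imaginary axis $Y$, and also for $\Sigma_u$ with datum $A_u$. Thus the largest Hausdorff dimension of the leaves of a minimal tree in this family is $\log2/\log(1/\lambda_*)\approx0.344$, while $\lambda=1/25$ corresponds to about $0.215$. In Theorems~\ref{th:main} and~\ref{th:universal} minimality is proved for every sequence with $\lambda_k\le\lambda_*$, so neither self-similarity nor summability is needed.

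\begin{figure}
\centering
\begin{tikzpicture}[scale=1.6,line cap=round,line join=round]
 \def\Up#1{\begin{scope}[rotate=60,shift={(1,0)},scale=0.3]#1\end{scope}}
 \def\Dn#1{\begin{scope}[rotate=-60,shift={(1,0)},scale=0.3]#1\end{scope}}
 \def\Gap#1{\draw (0.835,-0.755)--(0.835,0.755);\Up{#1}\Dn{#1}}
 \def\Bin#1{\draw (0.5,0.866)--(0,0)--(0.5,-0.866);\Up{#1}\Dn{#1}}
 \draw[dashed] (-1,-1.3)--(-1,1.3);
 \draw (-1,0)--(0,0);
 \Bin{\Bin{\Bin{\Bin{}}}}
 \begin{scope}[shift={(3.3,0)}]
  \draw[dashed] (-1,-1.3)--(-1,1.3);
  \draw (-1,1.126)--(0.225,1.126);
  \Gap{\Gap{\Gap{\Gap{}}}}
 \end{scope}
\end{tikzpicture}
\caption{Two ways of joining the leaves to a line, drawn for $\lambda=0.3$: the binary tree (left) and the competitor which overtakes it at $\lambda_*$ (right). On the right, the branching at the tip of the trunk is too small to be shown.}
\label{fig:trees}
\end{figure}

The threshold comes from a competitor of a different shape (Figure~\ref{fig:trees}). It bridges the gaps of the Cantor set by straight segments, and its trunk arrives at one end of the set, where it splits into a much smaller infinite tree. To show that nothing does better, we apply up to three unit forces to a connected set and bound its length minus the work of the forces. There is a finite family of systems of forces which reproduces itself when the Cantor set is cut into its two halves, and on this family the recursion can be solved without loss (Proposition~\ref{prop:energy}).

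Several ingredients are borrowed. Expressing length through unit forces is the idea behind Maxwell's formula, see \cite{GilPol68,ChePaoTep24}. Splitting the force on the trunk into two forces on the branches is a form of the equilateral triangle argument of \cite{CheTep23,PaoSte23}. The contraction which gives uniqueness is taken from \cite{PaoSte23}.

\section{Notation and preliminaries}

As in \cite{PaoSte23}, $\St(C)$ is the family of sets $S$ with $S\cup C$ connected, and $\M(C)$ is the family of its shortest elements. We call $S_0\in\M(C)$ \emph{essentially unique} if $S\cup C=S_0\cup C$ for all $S\in\M(C)$.

We write $v\cdot z$ for the scalar product and $h_C(v)=\max_{z\in C}v\cdot z$ for the support function of a compact set $C$. Angles $\theta$ are measured in degrees, modulo $360$, and $u_\theta$ is the unit vector of argument $\theta$. \emph{Mirror images} are taken with respect to the real axis.

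A \emph{continuum} is a nonempty compact connected set. A \emph{tree} is a continuum of finite length containing no simple closed curve. A \emph{Steiner tree} for $C$ is a continuum of finite length which contains $C$ and is the shortest such continuum.

\subsection{Preparatory results}

The following facts can be found in \cite{PaoSte12}; for (i) see also \cite[Chapter~3]{Fal85}.

\begin{proposition}[known facts]\label{prop:known}
\leavevmode
\begin{itemize}
\item[(i)] A connected set of finite length has the same length as its closure. A continuum of finite length is rectifiable, arcwise connected and locally arcwise connected.
\item[(ii)] If $C\subset\RR^2$ is compact, then $\M(C)\ne\emptyset$. If $S\in\M(C)$ has finite length, then $S\cup C$ is compact and $\bar S$ contains no simple closed curve.
\end{itemize}
\end{proposition}

Suppose that $C$ is compact, has $\H^1(C)=0$, and lies in a continuum of finite length. It follows that Steiner trees for $C$ exist, that they are exactly the sets $S\cup C$ with $S\in\M(C)$, and that they are trees.

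Two points $x,y$ of a tree $S$ are joined by a unique arc $S[x,y]$, which is a point if $x=y$. If $Z\subset S$ is a subtree and $p\in S$, then all the arcs from $p$ to $Z$ enter $Z$ at the same point, the \emph{projection} of $p$ on $Z$. For a nonempty compact $C\subset S$ let
\[
  S\spn C=\bigcup_{x,y\in C}S[x,y].
\]
We say that $S$ is \emph{spanned} by $C$ if $S=S\spn C$.

\begin{lemma}\label{lm:span}
Let $S$ be a tree and let $C,C_1,C_2\subset S$ be nonempty and compact.
\begin{itemize}
\item[(i)] $S\spn C$ is the smallest subtree containing $C$.
\item[(ii)] If $p\in S\spn C$ and $I\subset S$ is an open arc with $p\notin I$, then some arc in $S\spn C\setminus I$ joins $p$ to $C$.
\item[(iii)] If $z\in S\spn{C_1}\cap S\spn{C_2}$, then $S$ contains two arcs from $C_1$ to $C_2$ with no common point other than possibly $z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Only closedness needs a proof. Fix $x_0\in C$, so that $S\spn C=\bigcup_{x\in C}S[x_0,x]$. Let $z_n\in S[x_0,x_n]$ with $x_n\in C$, $x_n\to x$ and $z_n\to z$. Then $z_n\in S[x_0,x]\cup S[x,x_n]$, and the diameter of the last arc tends to zero by local arcwise connectedness. So $z\in S[x_0,x]$.

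(ii) Let $p\in S[x,y]$ with $x,y\in C$. If $I$ met both $S[p,x]$ and $S[p,y]$, it would contain $p$.

(iii) Let $z\in S[x_j,y_j]$ with $x_j,y_j\in C_j$. Write $x\sim y$ if $z\notin S[x,y]$. This relation is symmetric and transitive, and $x\not\sim y$ means that $S[z,x]\cap S[z,y]=\{z\}$. We have $x_j\not\sim y_j$. If $x_1\sim y_2$ or $y_1\sim x_2$, then $x_1\not\sim x_2$ and $y_1\not\sim y_2$. So, exchanging $x_2$ and $y_2$ if necessary, we have $x_j\not\sim y_k$ for all $j,k$. The arcs $S[x_1,x_2]$ and $S[y_1,y_2]$ are as required.
\end{proof}

\begin{lemma}\label{lm:prune}
Let $S$ be a tree, $Z\subset S$ a subtree, $p_1,\dots,p_n\in S$, and let $p_j'$ be the projection of $p_j$ on $Z$.
\begin{itemize}
\item[(i)] If $v_1,\dots,v_n$ are unit vectors with mutual angles of at least $120$ degrees, then
\[
 \H^1(Z)-\sum_jv_j\cdot p_j'\le\H^1(S)-\sum_jv_j\cdot p_j.
\]
\item[(ii)] If $S$ is a Steiner tree for $C\cup\{p_1,\dots,p_n\}$ and $Z=S\spn C$, then $Z$ is a Steiner tree for $C\cup\{p_1',\dots,p_n'\}$.
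\end{itemize}
\end{lemma}
\begin{proof}
(i) Any subfamily of the $v_j$ has a sum of norm at most $1$. Cut the union of the arcs $S[p_j',p_j]$ into finitely many non-overlapping arcs, so that each $S[p_j',p_j]$ is a union of some of them, and orient them away from $Z$. An arc from $x$ to $y$ contributes $v\cdot(y-x)$ to $\sum_jv_j\cdot(p_j-p_j')$, where $v$ is the sum of a subfamily. This is at most the length of the arc, so the total is at most $\H^1(S\setminus Z)$.

(ii) A shorter continuum, together with the arcs $S[p_j',p_j]$, would contradict the minimality of $S$.
\end{proof}

When the tree is spanned by its datum, smaller angles can be allowed.

\begin{lemma}\label{lm:crofton}
Let $S$ be a tree spanned by $C$, let $n\le3$ and $p_1,\dots,p_n\in S$. If $v_1,\dots,v_n$ are unit vectors with mutual angles of at least $60$ degrees, then
\[
 \H^1(S)+\sum_j\bigl(h_C(v_j)-v_j\cdot p_j\bigr)\ge\frac{\diam C}{\sqrt3}.
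\]
\end{lemma}
\begin{proof}
Let $\eps=h_S-h_C\ge0$ and $\delta=\diam C$. For a unit vector $v$, let $N(v,r)$ be the number of points of $S$ on the line $\{v\cdot z=r\}$. Since $S$ is connected, $N(v,r)\ge1$ for $-h_C(-v)<r<h_C(v)$. Every point of $S$ lies on an arc with both ends in $C$, so $N(v,r)\ge2$ for $h_C(v)<r<h_S(v)$ and for $-h_S(-v)<r<-h_C(-v)$. The width $h_C(v)+h_C(-v)$ is at least that of a diameter of $C$, so its integral over the unit circle is at least $4\delta$. Crofton's formula \cite[3.2.26]{Fed69} therefore gives
\begin{equation}\label{eq:crofton}
 \H^1(S)=\frac14\int_0^{2\pi}\!\!\int_\RR N(e^{is},r)\,dr\,ds\ge\delta+\int_0^{2\pi}\eps(e^{is})\,ds.
\end{equation}
We have $\int_{-\pi/6}^{\pi/6}h_S(v_je^{is})\,ds\ge\int_{-\pi/6}^{\pi/6}(v_je^{is})\cdot p_j\,ds=v_j\cdot p_j$. By sublinearity of $h_C$, for $0\le s\le\pi/6$,
\[
 h_C(v_je^{is})+h_C(v_je^{-is})\le2h_C(v_j)\cos s+\delta\sin s.
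\]
Integrating and subtracting, we obtain
\[
 \int_{-\pi/6}^{\pi/6}\eps(v_je^{is})\,ds\ge v_j\cdot p_j-h_C(v_j)-\Bigl(1-\frac{\sqrt3}2\Bigr)\delta.
\]
These $n$ arcs of the unit circle do not overlap. The claim follows from \eqref{eq:crofton}, because $1-3(1-\sqrt3/2)>0.59>1/\sqrt3$.
\end{proof}

\section{Main results}\label{sec:main}

Given $\Lambda$, we write $\lambda=\lambda_1$, and we put a hat on any object built from the shifted sequence $\hat\Lambda=(\lambda_2,\lambda_3,\dots)$. In the self-similar case the hats can be ignored. We call $\Lambda$ \emph{small} if $\lambda_k\le2/15$ for all $k$.

It is convenient to put a branching point at the origin. Let
\[
 K_\pm=\omega^{\pm1}A,\qquad K=K_+\cup K_-,\qquad\psi_\pm(z)=\omega^{\pm1}(1+\lambda z),
\]
so that $A=1+\lambda\hat K$ and $K_\pm=\psi_\pm(\hat K)$. Since $2^n\ell_n\to0$, we have $\H^1(K)=0$. Since $\sum_{n\ge1}\ell_n<1$, the set $\omega\Sigma\setminus\{O\}$ lies in the open upper half-plane, and $\omega^{-1}\Sigma$ is its mirror image together with $O$. Applied at each branching point, this shows that no two edges of $\Sigma_u$ overlap.

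For a power series $F(t)=\sum a_nt^n$ converging for $\abs t<1/2$, put $F(\Lambda)=\sum a_n\ell_n$. For a constant sequence this is $F(\lambda)$. In general
\[
 (tF)(\Lambda)=\lambda F(\hat\Lambda),
\]
and if $a_n\ge0$ for all $n\ge1$ and $\lambda_k\le t$ for all $k$, then $F(\Lambda)\le F(t)$. We write simply $F$ and $\hat F$ for $F(\Lambda)$ and $F(\hat\Lambda)$. We will use
\begin{gather*}
 L=\frac1{1-2t},\qquad g=\sqrt3\Bigl(1-\frac{t^2}{1-t}\Bigr),\qquad
 m=\frac g{1-2t}=\sqrt3\Bigl(1+\frac t{1-t}+\frac t{1-2t}\Bigr),\\
 d=\frac1{1-2t^3}\Bigl(g-\frac32+\frac{3t^2}{2(1-t^2)}\Bigr).
\end{gather*}
Thus $\H^1(\Sigma)=L=1+2\lambda\hat L$, $\H^1(\Sigma_u)=3L$ and $m=g+2\lambda\hat m$.

From now on $\theta$ is a multiple of $30$. Let $h_\theta=h_K(u_\theta)$ and $h^\pm_\theta=h_{K_\pm}(u_\theta)$. As $K_+$ lies in the upper half-plane and $K_-$ is its mirror image,
\begin{equation}\label{eq:hrec}
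 h^\pm_\theta=\cos(\theta\mp60)+\lambda\hat h_{\theta\mp60}\ \text{ for all }\theta,\qquad
 h_{-\theta}=h_\theta=h_\theta^+\ \text{ for }0\le\theta\le180.
\end{equation}
Iteration of \eqref{eq:hrec} determines the $h_\theta$, and substitution shows that they are given by the series
\begin{equation}\label{eq:h}
\begin{gathered}
 h_{30}=h_{90}=\frac{\sqrt3}{2(1-t)},\qquad h_{150}=th_{90},\\
 h_0=h_{120}=\frac{1+2t}{2(1-t^2)},\qquad h_{60}=1+th_0,\qquad h_{180}=-\frac12+th_0.
\end{gathered}
\end{equation}
We correct them at the multiples of $60$, defining
\[
 c_{\pm60j}=h_{60j}+t^jd\quad(j=0,1,2,3),\qquad c_\theta=h_\theta\quad(\theta=\pm30,\pm90,\pm150).
\]
Finally let $c^\pm_\theta=\cos(\theta\mp60)+\lambda\hat c_{\theta\mp60}$. Note that $c^-_\theta=c^+_{-\theta}$ and $h^-_\theta=h^+_{-\theta}$.

\begin{lemma}\label{lm:constants}
The following statements hold.
\begin{itemize}
\item[(i)] $h^+_{-90}=c^+_{-90}=c^+_{-150}=-g/2$. In particular $\dist(K_+,K_-)=g$.
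\item[(ii)] $c^+_\theta=c_\theta$ for $30\le\theta\le180$, and $c_0=g+2c^+_{-60}$.
\item[(iii)] $h_\theta-h^-_\theta\ge\sqrt3\sin\theta$ for $30\le\theta\le150$.
\item[(iv)] If $\Lambda$ is small, then $c_\theta\ge h_\theta$ for all $\theta$, $c_\theta\ge c_\theta^+$ for $\theta=0,-30$, and
\[
 g>1.69,\qquad m<2.32,\qquad\lambda\hat m<0.31,\qquad d>0.19>\lambda(\hat m-1).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The three quantities in (i) all equal $-\sqrt3/2+th_{150}=-g/2$. The first claim of (ii) follows from \eqref{eq:hrec}. For the second, the definition of $d$ reads $(1-2t^3)d=g-1-(1-2t)h_0$, so
\[
 g+2c^+_{-60}=g-1+2th_0+2t^3d=h_0+d=c_0.
\]
For (iii) we have $h_\theta-h_\theta^-=\sqrt3\sin\theta+\lambda(\hat h_{\theta-60}-\hat h_{\theta+60})$. By \eqref{eq:h}, the bracket equals $0,0,\frac{\sqrt3}2,\frac32,\frac{\sqrt3}2$ for $\theta=30,60,90,120,150$ respectively.

If $\Lambda$ is small, then $g\ge g(\frac2{15})=\frac{191}{195}\sqrt3>1.69$ and $m\le m(\frac2{15})=\frac{191}{143}\sqrt3<2.32$. The same bound for $\hat m$ gives the two estimates involving it. The bracket in the definition of $d$ lies between $0.19$ and $\sqrt3-\frac32$ for every small sequence. Expanding $1/(1-2t^3)$ we get $0.19<d<0.25$, again for every small sequence. Hence $c_\theta\ge h_\theta$ and $c_0-c_0^+=d-t^2d>0$. Finally $c^+_{-30}=h^+_{-30}\le h_{-30}=c_{-30}$.
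\end{proof}

The difference in cost between the two connections in Figure~\ref{fig:trees} will turn out to be
\[
 \Delta=m-c_{180}-2L.
\]

\begin{lemma}\label{lm:threshold}
The function $\Delta(t)$ is strictly decreasing on $(0,\frac12)$. It has there exactly one zero $\lambda_*$, which is also the only zero of $Q$ in this interval, and $\lambda_*<2/15$. If $\lambda_k\le\lambda_*$ for all $k$, then $\Delta(\Lambda)\ge0$, with equality only if $\lambda_k=\lambda_*$ for all $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:constants}(ii), $c_{120}=\frac12+t+t^2c_0$ and $c_0=g-1+2tc_{120}$. Hence
\begin{equation}\label{eq:c}
 (1-2t^3)c_0=g-1+t+2t^2,\qquad c_{180}=-\frac12+\frac t2+t^2+t^3c_0.
\end{equation}
Substituting, we find
\begin{align*}
 \Delta(t)&=\frac12-\frac{2-\sqrt3}{1-2t}-\frac{\frac t2+t^2+(\sqrt3-1)t^3}{1-2t^3}
 -\frac{\sqrt3\,t^2}{1-t}\Bigl(\frac1{1-2t}-\frac{t^3}{1-2t^3}\Bigr)\\
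 &=\frac{\sqrt3\,Q(t)}{2(1-2t)(1-2t^3)}.
\end{align*}
The last bracket of the first line has positive Taylor coefficients. So $\Delta(0)=\sqrt3-\frac32>0$, while all the other coefficients of $\Delta$ are negative. Moreover $15^5\,Q(\frac2{15})=1477958-853425\sqrt3<0$. All the claims follow.
\end{proof}

By Lemma~\ref{lm:constants}(i) there is a vertical segment $J$ of length $g$ joining $K_+$ to $K_-$. Let $\Gamma^0$ be the convex hull of $K$ and let $\Gamma^{n+1}=J\cup\psi_+(\hat\Gamma^n)\cup\psi_-(\hat\Gamma^n)$. This is a decreasing sequence of continua containing $K$. Its intersection $\Gamma$ is a continuum made of $K$ and of segments whose lengths add up to $\sum_n(2t)^ng=m$. Thus
\begin{equation}\label{eq:Gamma}
 K\subset\Gamma,\qquad\H^1(\Gamma)\le m,\qquad K_\pm\subset\psi_\pm(\hat\Gamma),\qquad\H^1(\psi_\pm(\hat\Gamma))\le\lambda\hat m.
\end{equation}

Given a finite set $P$, we call $S$ \emph{reduced} for $P$ if it is a Steiner tree for $K\cup P$ and is spanned by $K$. Comparison with \eqref{eq:Gamma} shows that such a tree connects the two halves of $K$ separately.

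\begin{lemma}\label{lm:separation}
Let $\Lambda$ be small, let $P$ have at most three points, and let $S$ be reduced for $P$. Then the trees $S_\pm=S\spn{K_\pm}$ have at most one common point, and
\[
 S=S_+\cup B\cup S_-,\qquad B=S[b_+,b_-],\qquad B\cap S_\pm=\{b_\pm\},
\]
for some points $b_\pm$, which may coincide. Moreover $S_\pm$ is a Steiner tree for $K_\pm\cup P_\pm$, where $P_\pm=\{b_\pm\}\cup(P\cap S_\pm)$, and
\begin{equation}\label{eq:near}
 \dist(p,K_\pm)\le2\lambda\hat m<0.62\qquad\text{for all }p\in P_\pm.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $S_+\cap S_-$ has two points. Then it contains the arc between them, and hence a point outside $P$. By Lemma~\ref{lm:span}(iii) there are two arcs $\gamma,\gamma'$ from $K_+$ to $K_-$ which share at most this point. One of them, say $\gamma$, contains at most one point of $P$. So it contains an open arc $I$ of length at least $g/2$ which misses $P$. By Lemma~\ref{lm:span}(ii) each point of $P$ is joined to $K$ by an arc in $S\setminus I$. These arcs, together with $\gamma'$, $\psi_+(\hat\Gamma)$ and $\psi_-(\hat\Gamma)$, form a continuum containing $K\cup P$. Its length is at most $\H^1(S)-g/2+2\lambda\hat m<\H^1(S)$, a contradiction.

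Let $B$ be the common point of $S_+$ and $S_-$ if there is one, and otherwise the arc which joins them and meets them only at its ends. Then $S_+\cup B\cup S_-$ is a subtree containing $K$, so it equals $S$. If $S_+$ were not a Steiner tree for $K_+\cup P_+$, replacing it by one would shorten $S$.

A point $p\in P_+$ lies on an arc of $S_+$ with both ends in $K_+$. There are at most three other points in $P_+$, so one of the two parts into which $p$ divides this arc contains at most one of them. This part contains an open arc $I$ of length at least $\frac12\dist(p,K_+)$ which misses $P_+$. Joining the points of $P_+$ to $\psi_+(\hat\Gamma)$ by arcs in $S_+\setminus I$, we get a competitor for $S_+$. Therefore $\H^1(I)\le\lambda\hat m$, which is \eqref{eq:near}. The proof for $S_-$ is the same.
\end{proof}

In this situation, \emph{cutting $S$ at} a point $z\in B$ produces the two \emph{halves}
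\[
 S^z_\pm=S_\pm\cup S[b_\pm,z].
\]
They cover $S$ and meet only at $z$.

We come to the central estimate. A set $V$ of multiples of $30$ is \emph{admissible} if $180\notin V$, at most one element of $V$ is a multiple of $60$, and the vectors $u_\theta$, $\theta\in V$, have mutual angles of at least $120$ degrees. An admissible set has at most three elements, and its subsets and its mirror image are admissible. Given a continuum $S\supset K$ and \emph{marks} $p_\theta\in S$, $\theta\in V$, not necessarily distinct, we define the energy
\[
 E=\H^1(S)+\sum_{\theta\in V}(c_\theta-u_\theta\cdot p_\theta).
\]

\begin{proposition}\label{prop:energy}
Let $\Lambda$ be small. Then $E\ge m$ in each of the following cases:
\begin{itemize}
\item[(i)] $V$ is admissible;
\item[(ii)] $V=\{120,-150\}$ and $S$ is reduced for the set of its marks.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: the scheme.}
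Let $D$ be the supremum of $\max\{m-E,0\}$ over all small sequences, all admissible $V$ and all marked continua of finite length. It is enough to consider continua which are reduced for the set of their marks. Indeed, we can first replace $S$ by a Steiner tree for $K$ and the marks, and then pass to $S\spn K$, projecting the marks on it. By Lemma~\ref{lm:prune} the result is reduced and its energy is not larger. Lemma~\ref{lm:prune}(i), with $Z$ a point of $K$, also gives $E\ge\sum(c_\theta-h_\theta)\ge0$. So $D$ is finite.

For a continuum $X\supset K_\pm$ with marks $q_\theta\in X$, $\theta\in W$, let
\[
 E_\pm=\H^1(X)+\sum_{\theta\in W}(c^\pm_\theta-u_\theta\cdot q_\theta).
\]
This is $\lambda$ times the energy, for the sequence $\hat\Lambda$, of $\psi_\pm^{-1}(X)$ with the marks $\psi_\pm^{-1}(q_\theta)$ and the directions $\theta\mp60$. Hence
\begin{equation}\label{eq:child}
 E_\pm\ge\lambda(\hat m-D)\qquad\text{if $W\mp60$ is admissible.}
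\end{equation}

Now let $V$ be admissible or equal to $\{120,-150\}$, and let $S$ be reduced for the set of its marks. We will prove that
\begin{equation}\label{eq:goal}
 m-E\le\max\Bigl\{2\lambda D,\ D-\frac15\Bigr\}.
\end{equation}
Since $2\lambda\le4/15$, taking the supremum in the admissible case then forces $D=0$. This is (i), and \eqref{eq:goal} with $D=0$ gives (ii).

We use the notation of Lemma~\ref{lm:separation}, order $B$ from $b_+$ to $b_-$, and use Lemma~\ref{lm:constants} freely. As $m=g+2\lambda\hat m$, inequality \eqref{eq:goal} holds whenever we can cut $S$ and mark its halves so that \eqref{eq:child} applies to both and
\begin{equation}\label{eq:split}
 E\ge g+E_++E_-.
\end{equation}
Call a direction $\theta$, and its mark, \emph{upper} if $30\le\theta\le150$ and \emph{lower} if $-150\le\theta\le-30$.

\emph{Step 2: a mark on the wrong side.}
Suppose that an upper mark $p_\theta$ lies in $S_-$. By \eqref{eq:near} and Lemma~\ref{lm:constants}(iii),
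\[
 u_\theta\cdot p_\theta\le h_\theta^-+0.62\le c_\theta-\frac{\sqrt3}2+0.62<c_\theta-\frac15.
\]
Since $V\setminus\{\theta\}$ is admissible, $E\ge m-D+\frac15$, and \eqref{eq:goal} holds. The same applies to a lower mark in $S_+$. So from now on all upper marks lie in $S_+\cup B$ and all lower marks lie in $S_-\cup B$.

\emph{Step 3: a special position.}
Suppose that $V=\{150,\beta\}$ with $\beta\in\{0,-30\}$, that $z=p_{150}\in B$, and that $p_\beta\in S^z_+$. Cut at $z$. Mark $S_+^z$ with $p_\beta$ and $q_{-150}=z$, and mark $S_-^z$ with $q_{90}=z$. The rotated sets of directions, $\{\beta-60,150\}$ and $\{150\}$, are admissible. Since $u_{150}=u_{-150}+u_{90}$,
\[
 E-E_+-E_-=g+c_{150}+c_\beta-c_\beta^+\ge g,
\]
which is \eqref{eq:split}.

\emph{Step 4: $0\notin V$.}
Let $z$ be the last upper mark on $B$, or $z=b_+$ if $B$ contains no upper mark. Then all upper marks lie in $S^z_+$.

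\emph{Case 4a.} All lower marks lie in $S_-^z$. Cut at $z$. Give $S_+^z$ the upper marks and $q_{-90}=z$, and give $S^z_-$ the lower marks and $q_{90}=z$. An upper direction makes an angle of at least $120$ degrees with $-90$, and none of these directions becomes $180$ when $60$ is subtracted. So \eqref{eq:child} applies to $S_+^z$, and symmetrically to $S_-^z$. By Lemma~\ref{lm:constants}(i),(ii), \eqref{eq:split} holds with equality.

\emph{Case 4b.} Some lower mark $p_\beta$ is not in $S_-^z$. Then it lies on $B$ strictly before $z$, and so $z=p_\alpha$ for an upper direction $\alpha$. If both $\alpha$ and $-\beta$ belong to $\{30,150\}$, then $V$ is $\{150,-30\}$ or $\{30,-150\}$. This is the position of Step~3 or its mirror image.

Otherwise $\sin\alpha+\abs{\sin\beta}\ge(1+\sqrt3)/2$. Cut at $z$, and assign $p_\beta$ to $S_+^z$, $p_\alpha$ to $S_-^z$, and the third mark, if any, to a half containing it. On each half the directions have mutual angles of at least $120$ degrees, also when $V=\{120,-150\}$. Apply Lemma~\ref{lm:prune}(i) to $S_\pm^z$ with $Z$ a point of $K_\pm$. As $c_\theta\ge h_\theta$, the third mark gives a nonnegative term, and
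\[
 E\ge(h_\alpha-h_\alpha^-)+(h_\beta-h_\beta^+)\ge\frac{\sqrt3+3}2>2.32>m.
\]

\emph{Step 5: $0\in V$.}
Up to reflection, $V=\{0\}$ or $V=\{0,150\}$. In the first case every mention of $p_{150}$ below is to be omitted.

\emph{Case 5a.} $p_0\notin S_-$, and not all marks lie in $S_+$. Then all marks lie in $S_+\cup B$, and there is a last mark $z$ on $B$. If $z\ne p_0$ we are in the position of Step~3. If $z=p_0$, cut at $z$. Mark $S_+^z$ with $p_{150}$ and $q_{-60}=z$, and mark $S_-^z$ with $q_{60}=z$. The rotated sets $\{90,-120\}$ and $\{120\}$ are admissible. Since $u_0=u_{-60}+u_{60}$, we have $E-E_+-E_-=c_0-2c^+_{-60}=g$, which is \eqref{eq:split}.

\emph{Case 5b.} $p_0\in S_-$, or else all marks lie in $S_+$. In the first situation cut at $z=b_-$ and assign $p_0$ to $S_-^z=S_-$. In the second cut at $z=b_+$ and assign $p_0$ to $S_+^z=S_+$. In both, give $S_+^z$ the marks $p_{150}$ and $q_{-90}=z$, and give $S_-^z$ the mark $q_{90}=z$.

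Inequality \eqref{eq:child} applies to the half which did not receive $p_0$. The other half is spanned by $K_+$ or $K_-$, a set of diameter at least $2\lambda\hat h_{90}\ge\sqrt3\lambda$. Its directions have mutual angles of at least $90$ degrees, so Lemma~\ref{lm:crofton} applies to it. We add the two inequalities, using $h_0^\pm=c_0-d$, $h^+_{150}=c_{150}$ and $h^\pm_{\mp90}=-g/2$, and obtain
\[
 E-d-g\ge\lambda+\lambda(\hat m-D).
\]
Since $d>\lambda(\hat m-1)$, this gives $E\ge m-\lambda D$. The proof of \eqref{eq:goal} is complete.
\end{proof}

\begin{remark}
The case $V=\emptyset$ shows that $\Gamma\in\M(K)$ for small $\Lambda$. So the leaves $A$ without the root have a shortest connection, of length $\lambda\hat m$, all of whose segments have both ends in $A$.
\end{remark}

We can now treat the direction $180$, which is the one in which the trunk pulls. For a continuum $S$ and a point $p\in S$ let
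\[
 R(S,p)=\H^1(S)+\re p.
\]
We call $\Lambda$ \emph{subcritical} if $\lambda_k\le\lambda_*$ for all $k$ and $\lambda_k<\lambda_*$ for infinitely many $k$.

\begin{proposition}\label{prop:root}
Let $\lambda_k\le\lambda_*$ for all $k$. Then $R(S,p)\ge L$ for every continuum $S\supset A$ and every $p\in S$. If $\Lambda$ is subcritical and equality holds, then $p$ is real, $p\le1$, and $S=[p,T]\cup(\Sigma\setminus[O,T])$.
\end{proposition}
\begin{proof}
We have $A=1+\lambda\hat K$ and $L=1+2\lambda\hat L$, and the hypotheses pass to $\hat\Lambda$. So it suffices to prove the following: if $S\supset K$, then $R(S,p)\ge2L$, and in the subcritical case equality implies that $p$ is real, $p\le0$ and $S=[p,O]\cup\omega\Sigma\cup\omega^{-1}\Sigma$.

\emph{Step 1: an alternative.}
By Lemma~\ref{lm:threshold}, $\Lambda$ is small. Let $S$ be reduced for $\{p\}$, and apply Lemma~\ref{lm:separation}. If $p\in B$, let $X_\pm=\psi_\pm^{-1}(S^p_\pm)\supset\hat K$ and $p_\pm=\psi_\pm^{-1}(p)$. Since $\omega^{-1}+\omega=1$,
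\begin{equation}\label{eq:tripod}
 p=2+\lambda(p_++p_-),\qquad R(S,p)=2+\lambda R(X_+,p_+)+\lambda R(X_-,p_-).
\end{equation}

If $p\notin B$, we may assume by symmetry that $p\in S_+$. Cut at $z=b_+$. Mark $S_+^z=S_+$ with $q_{180}=p$ and $q_{-90}=z$, and mark $S_-^z$ with $q_{90}=z$. By Lemma~\ref{lm:separation} the tree $\psi_+^{-1}(S_+)$ is reduced for its two marks, whose directions are $120$ and $-150$. So Proposition~\ref{prop:energy}(ii) gives $E_+\ge\lambda\hat m$, and part (i) gives $E_-\ge\lambda\hat m$. As $E_++E_-=R(S,p)+c_{180}-g$, we obtain
\begin{equation}\label{eq:side}
 R(S,p)\ge m-c_{180}=2L+\Delta(\Lambda)\qquad\text{if }p\notin B.
\end{equation}

\emph{Step 2: the inequality.}
Let $D_0$ be the supremum of $\max\{2L-R(S,p),0\}$ over all sequences with $\lambda_k\le\lambda_*$, all continua $S\supset K$ and all $p\in S$. It is finite, because $R(S,p)\ge\re x$ for any $x\in K$. As before, Lemma~\ref{lm:prune} allows us to consider only reduced trees. If $p\notin B$, then $2L-R(S,p)\le0$ by \eqref{eq:side} and Lemma~\ref{lm:threshold}. If $p\in B$, then $2L-R(S,p)\le2\lambda D_0$ by \eqref{eq:tripod}, since $2L=2+4\lambda\hat L$. Hence $D_0\le2\lambda_*D_0$, and $D_0=0$.

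\emph{Step 3: equality.}
Call $(S,p)$ \emph{optimal} if the sequence is subcritical and $R(S,p)=2L$. Then $S$ is a Steiner tree for $K\cup\{p\}$. Let $Z=S\spn K$ and let $z$ be the projection of $p$ on $Z$. We have
\[
 R(S,p)\ge R(Z,z)+\H^1(S[p,z])-\re(z-p).
\]
So $(Z,z)$ is optimal, and $S[p,z]$ is a horizontal segment with $\re p\le\re z$. The tree $Z$ is reduced for $\{z\}$ and $\Delta(\Lambda)>0$, so \eqref{eq:side} forces $z\in B$. Thus \eqref{eq:tripod} applies to $(Z,z)$, the resulting pairs $(X_\pm,p_\pm)$ are optimal for $\hat\Lambda$, and
\[
 \im p=\im z=\lambda(\im p_++\im p_-).
\]
The point $z$ lies on an arc with both ends in $K\subset\{\abs x\le2\}$. Hence $3>2L\ge2(\abs z-2)-\abs z$, that is, $\abs z<7$. The supremum $\eta$ of $\abs{\im p}$ over all optimal pairs of all subcritical sequences is therefore finite. It satisfies $\eta\le2\lambda_*\eta$, so $\eta=0$.

Now $z=\omega^{\pm1}(1+\lambda p_\pm)$ with $z$ and $p_\pm$ real, whence $z=O$ and $p_\pm=-1/\lambda$. We have shown that for every optimal pair $p\le0$, and that $S$ contains $[p,O]$ and $\psi_\pm(X_\pm)$, where $(X_\pm,-1/\lambda)$ are again optimal. Since $\psi_\pm([-1/\lambda,O])=[O,\omega^{\pm1}]$, induction on the generation shows that $S$ contains every edge of $\omega\Sigma\cup\omega^{-1}\Sigma$. So $S$ contains the continuum $[p,O]\cup\omega\Sigma\cup\omega^{-1}\Sigma$, whose length is $2L-p=\H^1(S)$. A proper subcontinuum would be strictly shorter, so the two sets coincide.
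\end{proof}

The next lemma provides the competitor for the self-similar tree.

\begin{lemma}\label{lm:competitor}
Let $\lambda_k=\lambda\in(0,\frac12)$ for all $k$. There is a continuum $\Sigma^\sharp\supset\{O\}\cup A$ which contains a segment of direction $150$ and satisfies
\[
 \H^1(\Sigma^\sharp)\le\H^1(\Sigma)+2\lambda^2\Delta(\lambda).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.}
For a continuum $X\supset K$ let $\Phi(X)=\psi_+(X)\cup J\cup\psi_-(\Gamma)$. This is a continuum containing $K$. By \eqref{eq:Gamma} and $m=g+2\lambda m$,
\begin{equation}\label{eq:Phi}
 \H^1(\Phi(X))-m\le\lambda\,(\H^1(X)-m).
\end{equation}
Let $q=1+\lambda$, and from now on let $X$ be a Steiner tree for $K\cup\{q\}$. We have
\[
 \psi_-(\psi_+^2(q))=\omega^{-1}+\lambda+\lambda^2(1+\lambda q)\,\omega=q-\sigma\omega,\qquad\sigma=1-\lambda^2-\lambda^3-\lambda^4>0.
\]
So the union of $\psi_-(\Phi^2(X))\cup[q-\sigma\omega,q]$ with its mirror image is a continuum containing $K\cup\{q\}$. Comparing it with $X$ we get
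\[
 \H^1(X)\le2\sigma+2\lambda m+2\lambda^3(\H^1(X)-m).
\]
By the first identity in \eqref{eq:c}, this means that
\[
 \H^1(X)-m\le\frac{2\sigma-g}{1-2\lambda^3}=q-c_0.
\]

\emph{Step 2.}
The continuum $\Phi^3(X)$ contains $K$ and the point
\[
 q_3=\psi_+^3(q)=\frac{1-\lambda}2-\lambda^2-\lambda^3q+i\,\frac{\sqrt3}2\,q.
\]
By \eqref{eq:Phi} and the second identity in \eqref{eq:c},
\[
 R(\Phi^3(X),q_3)\le m+\lambda^3(q-c_0)+\re q_3=m-c_{180}=2L+\Delta.
\]
With a horizontal trunk attached at $q_3$, this is the set on the right of Figure~\ref{fig:trees}.

\emph{Step 3.}
This trunk is off the real axis, so we use two symmetric copies to reach $O$. The points $w=1+\lambda q_3$ and $w'=\lambda q\,\omega^2$ have the same imaginary part, and $\re w'=-\lambda q/2<0<\re w$. The continuum $\Xi=[w',w]\cup(1+\lambda\Phi^3(X))$ contains $A$, and
\[
 \H^1(\Xi)\le1+\lambda(2L+\Delta)+\frac{\lambda q}2=L+\lambda\Delta+\frac{\lambda q}2.
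\]
The point $f_+(w')=1-\lambda^2q$ is real and positive. Let $\Sigma^\sharp$ be the union of $[O,f_+(w')]$, of $f_+(\Xi)$, and of the mirror image of $f_+(\Xi)$. It is a continuum containing $\{O\}\cup A$ and the segment $f_+(1+\lambda J)$, whose direction is $150$. Finally
\[
 \H^1(\Sigma^\sharp)\le1-\lambda^2q+2\lambda\H^1(\Xi)\le1+2\lambda L+2\lambda^2\Delta=L+2\lambda^2\Delta.\qedhere
\]
\end{proof}

We are ready for the theorems. We start with the rooted tree, whose root is either fixed or free on $Y=\{\re z=0\}$.

\begin{theorem}\label{th:main}
Let $\lambda_k\le\lambda_*$ for all $k$. Then $\Sigma\in\M(\{O\}\cup A)$ and $\Sigma\in\M(Y\cup A)$. If $\Lambda$ is subcritical, then $\Sigma$ is essentially unique for both problems.
\end{theorem}
\begin{proof}
For the datum $\{O\}\cup A$, apply Proposition~\ref{prop:root} to a Steiner tree, with $p=O$.

Let now $S\in\St(Y\cup A)$ with $\H^1(S)\le L$. Note that $L<2$, and that $\re x\ge1+\ell_1/2-\sum_{n\ge2}\ell_n>1$ for $x\in A$. Every line $\{\re z=r\}$ with $0<r<1$ meets $S$. By the coarea inequality one of these lines meets $S$ in a single point $p_r$. For any such $r$ the set $S_r=(S\cup A)\cap\{\re z\ge r\}$ is connected, because $S\cup A\cup Y$ is connected and is the union of two relatively closed sets, one of them $S_r$, which meet only at $p_r$. By Propositions~\ref{prop:known}(i) and~\ref{prop:root},
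\[
 \H^1(S)=\H^1(S\cap\{\re z<r\})+\H^1(S_r)\ge r+\H^1(\overline{S_r})\ge L.
\]
Hence $\Sigma\in\M(Y\cup A)$, and both inequalities are equalities.

By the first equality, $S$ has no point with negative real part, and almost every smaller positive $r$ also gives a single intersection. By the second, $S_r\in\M(A\cup\{p_r\})$, so $S_r$ is compact by Proposition~\ref{prop:known}(ii). If $\Lambda$ is subcritical, Proposition~\ref{prop:root} gives $S_r=\Sigma\cap\{\re z\ge r\}$. Letting $r\to0$ we conclude that $S\cup A\cup Y=\Sigma\cup Y$.
\end{proof}

\begin{theorem}[universal tree]\label{th:universal}
Let $\lambda_k\le\lambda_*$ for all $k$. Then $\Sigma_u\in\M(A_u)$. If $\Lambda$ is subcritical, then $\Sigma_u$ is essentially unique.
\end{theorem}
\begin{proof}
Let $S$ be a Steiner tree for $A_u$, so that $\H^1(S)\le3L$. For $j=0,1,2$ let $A_j=\phi^j(A)$ and $S_j=S\spn{A_j}$. Any two of the $A_j$ form a rotated copy of the pair $K_+,K_-$, so their distance is $g$.

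\emph{Step 1.} The $S_j$ are pairwise disjoint. Suppose for instance that $S_1$ meets $S_2$. By Lemma~\ref{lm:span}(iii) there are arcs $\gamma,\gamma'$ from $A_1$ to $A_2$ with at most one common point. Follow an arc of $S$ from $A_0$ until it first reaches $\gamma\cup\gamma'$, say at a point of $\gamma'$. This arc, $\gamma'$ and the three sets $\phi^j(1+\lambda\hat\Gamma)$ form a continuum containing $A_u$. Its length is at most $\H^1(S)-g+3\lambda\hat m<\H^1(S)$, a contradiction.

Choose $x_j\in A_j$, and let $z$ be the point of $S$ for which the three arcs $S[z,x_j]$ pairwise meet only at $z$.

\emph{Step 2.} The point $z$ lies in none of the $S_j$. Suppose for instance that $z\in S_0$. For $j=1,2$ let $z_j$ be the projection of $x_j$ on $S_0$, and let $X_j=S_j\cup S[x_j,z_j]$. Then $X_j\cap S_0=\{z_j\}$. Also $X_1\cap X_2\subset\{z\}$, because $X_1\setminus\{z\}$ and $X_2\setminus\{z\}$ lie in different components of $S\setminus\{z\}$.

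We have $A=1+\lambda\hat K$ and $h_A(u_{\pm150})=-\frac{\sqrt3}2+\lambda\hat h_{150}=-g/2$. Lemma~\ref{lm:crofton} gives
\[
 \H^1(S_0)-u_{150}\cdot z_1-u_{-150}\cdot z_2\ge g+\lambda.
\]
By Proposition~\ref{prop:energy}(i) for $\hat\Lambda$, we have $\H^1(X)-u_{\pm150}\cdot p\ge\lambda\hat m+g/2$ for every continuum $X\supset A$ and every $p\in X$. Since $\phi(u_{-150})=-u_{150}$ and $\phi^2(u_{150})=-u_{-150}$, it follows that
\[
 \H^1(X_1)+u_{150}\cdot z_1\ge\lambda\hat m+\frac g2,\qquad
 \H^1(X_2)+u_{-150}\cdot z_2\ge\lambda\hat m+\frac g2.
\]
Adding the three inequalities we get $\H^1(S)\ge m+g+\lambda=3L+U(\Lambda)$, where
\[
 U(t)=2\sqrt3-3+(\sqrt3+1)\,t-\frac{(6-\sqrt3)\,t}{1-2t}.
\]
All the coefficients of $U$ except the constant one are negative, so $U(\Lambda)\ge U(\frac2{15})>0.05$. This contradicts $\H^1(S)\le3L$.

\emph{Step 3.} By Step~2 the $S_j$ lie in three different components of $S\setminus\{z\}$. So the continua $Z_j=S_j\cup S[x_j,z]$ pairwise meet only at $z$. Since $\sum_j\phi^{-j}(z)=0$, Proposition~\ref{prop:root} gives
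\[
 \H^1(S)\ge\sum_{j=0}^2R\bigl(\phi^{-j}(Z_j),\phi^{-j}(z)\bigr)\ge3L.
\]
Thus $\Sigma_u\in\M(A_u)$, and each term of the sum equals $L$. If $\Lambda$ is subcritical, the three points $\phi^{-j}(z)$ are real. Hence $z=O$ and $Z_j=\phi^j(\Sigma)$. So $S\supset\Sigma_u$, and $S=\Sigma_u$ because these continua have the same length.
\end{proof}

For the self-similar trees we obtain the complete answer.

\begin{theorem}[sharp threshold]\label{th:sharp}
Let $\lambda_k=\lambda\in(0,\frac12)$ for all $k$, and let $\lambda_*$ be the root of \eqref{eq:Q} in $(0,\frac12)$. Let $(C,S)$ be any of the pairs $(\{O\}\cup A,\Sigma)$, $(Y\cup A,\Sigma)$, $(A_u,\Sigma_u)$.
\begin{itemize}
\item[(i)] If $\lambda<\lambda_*$, then $S\in\M(C)$ and $S$ is essentially unique.
\item[(ii)] If $\lambda=\lambda_*$, then $S\in\M(C)$, and $\M(C)$ contains $2^{\aleph_0}$ sets any two of which differ by a set of positive length.
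\item[(iii)] If $\lambda>\lambda_*$, then $S\notin\M(C)$.
\end{itemize}
\end{theorem}
\begin{proof}
Claim (i) and the first part of (ii) are contained in Theorems~\ref{th:main} and~\ref{th:universal}. If $\lambda>\lambda_*$, then $\Delta(\lambda)<0$ by Lemma~\ref{lm:threshold}. Replacing $\Sigma$, inside $S$, by the set $\Sigma^\sharp$ of Lemma~\ref{lm:competitor} gives a shorter element of $\St(C)$. This proves (iii).

Let $\lambda=\lambda_*$, so that $\H^1(\Sigma^\sharp)\le\H^1(\Sigma)$. The tree $\Sigma$ consists of the closure of the path $\bigcup_{n\ge0}f_+^n([O,T])$ and of the branches $f_+^n(f_-(\Sigma))$, $n\ge0$, whose roots lie on this path. Given $N\subset\{0,1,2,\dots\}$, replace in $S$ the $n$-th branch by $f_+^n(f_-(\Sigma^\sharp))$ for each $n\in N$. The resulting set $S_N$ belongs to $\St(C)$, and the lengths of its pieces add up to at most $\H^1(S)$. Hence $S_N\in\M(C)$, and the pieces overlap only in null sets.

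For a rectifiable set $X$ let $\mu(X)$ be the length of the part of $X$ where the direction of the tangent is an odd multiple of $30$. Then $\mu(S)=0$ and $\mu(\Sigma^\sharp)>0$, and $\mu(S_N)=\mu(\Sigma^\sharp)\sum_{n\in N}\lambda^{n+1}$. Since $\lambda<1/2$, this number determines $N$. This completes the proof of (ii).
\end{proof}

\begin{remark}
The universality theorem \cite[Theorem~3.8]{PaoSte23} assumes only that $\Sigma_u\in\M(A_u)$, so it now applies for all $\lambda\le\lambda_*$. For $\lambda>\lambda_*$, Theorem~\ref{th:sharp} excludes the binary tree but does not identify the minimizers, and we do not claim that $\Sigma^\sharp$ is one of them.
\end{remark}

\end{document}
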